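\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Cutoff for a random walk that rewires its own graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-backtracking random walk moves on a multigraph with $m$ edges and prescribed degrees. Before each step, with probability $\alpha$, it rewires the edge it is about to cross with a uniformly chosen edge. For this \emph{local-to-global} rewiring the mixing time of the position of the walk is known, while the joint chain of walk and graph was only known to converge. We prove that the joint chain has cutoff. For arbitrary degrees at least $2$ and $\alpha=m^{-o(1)}$, cutoff from a typical start occurs at time $m\log m/(2\alpha)$, and this time suffices for every simple initial graph. If the minimal degree $d$ is attained by $m^{1-o(1)}$ vertices, then cutoff from the worst start occurs at time $\frac{d-2+\alpha}{2d-4+\alpha}\cdot\frac{m\log m}{\alpha}$. The proof shows that, after a short burn-in, relative entropy decays at the exact rate at which edges are destroyed. It uses neither reversibility nor a group structure.

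\medskip\noindent
\emph{Key words.} Configuration model, random rewiring, co-evolution, mixing time, cutoff, entropy.\\
\emph{MSC2020.} 05C81, 60J10, 60K37.
\end{abstract}

\section{Introduction}

\paragraph{Target.}
A random walk that changes the graph on which it moves raises two questions. When has the walk forgotten its starting point? When has the whole system forgotten its initial state? Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy \cite{AGHHN} answered the first question for local-to-global rewiring, in which the walk rewires the edge at its current position. Concerning the second, they showed that the \emph{joint chain} of walk and graph is irreducible and aperiodic with uniform stationary distribution, but gave no rate of convergence. We answer the second question. The joint chain has cutoff, at time
\begin{equation}\label{times}
t_{\rm typ}=\frac12\,\frac{m\log m}{\alpha}
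\qquad\text{or}\qquad
t_{\rm worst}=\frac{d-2+\alpha}{2d-4+\alpha}\,\frac{m\log m}{\alpha},
\end{equation}
according to whether the start is typical or worst possible. Here $m$ is the number of edges, $d$ is the minimal degree and $\alpha$ is the rewiring probability.

\paragraph{Innovative aspects.}
The graph steers the walk, and the walk decides where the graph changes. This feedback obstructs the usual routes to cutoff. The chain is not reversible and is not a random walk on a group. Couplings are unstable: once the walks in two nearly equal graphs separate, they rewire different edges. Relative entropy is insensitive to the feedback, but the best one-step entropy inequality loses a constant factor. Our main tool, Proposition~\ref{prop:sharp}, removes this loss. It holds for every law whose density is at most $\exp(m^{1-\eps})$, and a short burn-in produces such a law.

\subsection{Model and notation}

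We use the half-edge description of \cite{AGHHN}. Let $H$ be the set of half-edges, and put $N=|H|=2m$. Distinct half-edges at the same vertex are \emph{siblings}, written $h\sim h'$, and $\deg_H(h)$ is the number of siblings of $h$. A \emph{configuration} $\xi$ is a pairing of $H$, viewed both as an involution and as a set of $m$ edges. We write $e(h)=\{h,\xi(h)\}$, and sometimes $hh'$ for $\{h,h'\}$. The non-backtracking random walk on $\xi$ has the doubly stochastic transition matrix
\[
P_\xi(h,h')=\frac{\mathbf 1\{h'\sim\xi(h)\}}{\deg_H(h')} .
\]

\begin{definition}[Local-to-global rewiring]
Given $(X_{t-1},C_{t-1})=(x,\xi)$, put $C_t=\xi$ with probability $1-\alpha$. Otherwise choose $z$ uniformly from $H\setminus e(x)$, put $y=\xi(x)$ and $w=\xi(z)$, and obtain $C_t$ by replacing the edges $xy,zw$ with $xz,yw$. In both cases draw $X_t$ from $P_{C_t}(x,\cdot)$.
\end{definition}

Rewiring and walking both preserve the uniform distribution $\pi$ on pairs $(x,\xi)$. We study the non-increasing function
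\[
\D_{x,\xi}(t)=\big\|\PP_{x,\xi}\big((X_{\lfloor t\rfloor},C_{\lfloor t\rfloor})\in\cdot\,\big)-\pi\big\|_{\rm TV}.
\]
The degrees and $\alpha$ may depend on $m$, and limits are taken as $m\to\infty$. The following condition is in force throughout.

\begin{condition}[Regularity of degrees and speed]\label{cond}\mbox{}
\begin{itemize}
\item[\rm(R1)] The minimal degree $d$ is at least $2$.
\item[\rm(R2)] $\alpha\in(0,1]$ and $\log(1/\alpha)=o(\log m)$.
\end{itemize}
\end{condition}

No upper bound or moment condition is imposed on the degrees. Let $n_d$ be the number of vertices of degree $d$, and put
\[
\kappa=2-\frac{\alpha}{d-2+\alpha}\in[1,2),\qquad\text{so that}\qquad t_{\rm worst}=\frac{m\log m}{\kappa\alpha}.
\]

\subsection{Mixing of the joint chain}

\begin{theorem}[Cutoff from a typical start]\label{thm:typ}
For every $\eps\in(0,1)$, in probability for $(x,\xi)$ drawn from $\pi$,
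\[
\D_{x,\xi}\big((1-\eps)t_{\rm typ}\big)\to1,\qquad
\D_{x,\xi}\big((1+\eps)t_{\rm typ}\big)\to0 .
\]
The second convergence also holds uniformly over all $x$ and all $\xi$ with at most $\sqrt m$ self-loops. In particular, it holds for every simple initial graph.
\end{theorem}

\begin{theorem}[Cutoff from the worst start]\label{thm:worst}
For every $\eps\in(0,1)$,
\[
\max_{x,\xi}\D_{x,\xi}\big((1+\eps)t_{\rm worst}\big)\to0 .
\]
If $n_d=m^{1-o(1)}$, or if $\kappa\to2$, then also
\[
\max_{x,\xi}\D_{x,\xi}\big((1-\eps)t_{\rm worst}\big)\to1 .
\]
\end{theorem}

The proofs of the lower bounds look only at the graph. Both theorems therefore also hold for the non-Markovian process $(C_t)$ on its own.

\subsection{Discussion}

\noindent{\bf 1.}
A rewiring destroys two edges, one found by the walk and one chosen at random. A typical edge is hit in each of these ways with probability about $1/m$, which explains $t_{\rm typ}$. A self-loop is harder for the walk to find. By path reversal, the chance is reduced by the probability that a walk started on the loop is still circling it at the next rewiring. At a vertex of degree $d$ this probability is $\alpha/(d-2+\alpha)$, which explains $t_{\rm worst}$. The content of the theorems is that nothing else in the system is slower.

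\medskip\noindent{\bf 2.}
If $\alpha\to0$ and $d\ge3$, as in the corollaries of \cite{AGHHN}, then $\kappa\to2$. Worst-case cutoff then holds at $t_{\rm typ}$ for every degree sequence. For constant $\alpha$ the two times differ. For instance, on $3$-regular graphs with $\alpha=1$ they are $\frac12m\log m$ and $\frac23m\log m$.

\medskip\noindent{\bf 3.}
In \cite{AGHHN} the position of the walk has no cutoff, one-sided cutoff or two-sided cutoff, depending on the limit of $\alpha\log m$. Condition (R2) allows all three types of limit, and the joint chain has two-sided cutoff in each case.

\medskip\noindent{\bf 4.}
The burn-in is necessary for our entropy inequality. Take bounded degrees and $\alpha=1$. A point mass has relative entropy $(1+o(1))m\log m$, and one step removes at most $(1+o(1))\log m$ of it. The initial rate of decay is therefore at most about $1/m$, whereas the theorems need $2/m$.

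\medskip\noindent{\bf 5.}
We do not determine the cutoff window, and we do not treat polynomially small $\alpha$ or the near-to-global rewiring of \cite{AGHHN}. The lower bounds are proved for typical and for worst starts, not for each individual start.

\subsection{Previous work}

The position of a non-backtracking walk on a graph that is rewired independently of the walk was studied in \cite{AGHH1,AGHH2}. Local-to-global rewiring appears in \cite{G} and \cite{AGHHN}. Joint chains of a walk and an autonomous environment were analysed for dynamical percolation \cite{PSS,OS}, regenerating digraphs \cite{CQ} and dynamical random cluster models \cite{GGM}. The closest cutoff result we know for a walk that modifies its environment is that of Kaiser, Levine and Sava-Huss \cite{KLS} on the uniform unicycle walk on the complete graph. There the walk resamples an arrow at its current vertex, and the graph stays fixed.

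If both edges are chosen uniformly, rewiring is the random walk on matchings of Diaconis and Holmes \cite{DH}, a relative of random transpositions \cite{DS}. It has cutoff at $\frac12m\log m$. Olesker-Taylor \cite{O} extended this to the rewiring of several edges at once, building on \cite{BS}. These proofs rely on invariance under relabelling, which our chain lacks. Semi-random transpositions \cite{MPS,SZ} allow one card to be chosen by an arbitrary rule, but the rule must be independent of the deck.

Our proof borrows several ideas. Splitting entropy by revealing coordinates one at a time is the method of \cite{LY,GQ,Go,M}, and Lemma~\ref{lem:crude} is an estimate of that type. Lemma~\ref{lem:shearer} adapts the chain-rule proof of Shearer's inequality \cite{CGFS} to blocks that depend on the configuration; see \cite{BC} for fixed blocks in permutations. The lower bounds use the classical count of untouched items. Apart from textbook facts, the paper is self-contained.

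\subsection{Outline}

Section~\ref{sec:setup} describes the chain at its rewiring times. Section~\ref{sec:cycles} shows that short cycles disappear quickly. Section~\ref{sec:entropy} proves the entropy inequalities. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:typ} and~\ref{thm:worst}.

\section{Random graph dynamics and random walk}\label{sec:setup}

\subsection{The chain at its rewiring times}

Let $\tau_0<\tau_1<\cdots$ be the times at which a rewiring occurs. Put $(x_i,\xi_i)=(X_{\tau_i-1},C_{\tau_i-1})$, and let $y_i,z_i,w_i$ be the other three half-edges involved in the rewiring at time $\tau_i$. Then $\xi_0=\xi$, and $x_{i+1}$ is the endpoint of a walk on $\xi_{i+1}$ that starts at $x_i$ and has $k_i=\tau_{i+1}-\tau_i$ steps. We call this walk the $i$-th \emph{leg}. Let $\F_i$ be the history up to $(x_i,\xi_i)$.

The \emph{gaps} $k_i$ are independent and geometric. Put
\[
\ell=\lceil3\alpha^{-1}\log m\rceil=m^{o(1)} .
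\]
We only consider $i\le m(\log m)^2$, and with probability $1-o(1)$ all these gaps are at most $\ell$. From now on we condition on this event. The gaps remain independent, and for every $d'\ge2$,
\begin{equation}\label{gap}
\E\big[(d'-1)^{-k_i}\big]=\frac{\alpha}{d'-2+\alpha}+O(m^{-3}).
\end{equation}
All error terms below are uniform in $i$ and in the initial state. The letter $C$ without a time index denotes an absolute constant.

\subsection{Three properties of the walk}

Put $Q_i=\{x_i,y_i,z_i,w_i\}$, and call $\{x_i,y_i\}$ and $\{z_i,w_i\}$ its two \emph{sides}.

\begin{itemize}
\item[(W1)] A walk of $O(\ell)$ steps whose start is uniform on $H$, or on $H$ minus one edge, meets a given set of $s$ edges with probability $O(s\ell/m)$. This follows from double stochasticity.
\item[(W2)] Given their starting points, the paths $(u_0,\dots,u_s)$ and $(\xi(u_s),\dots,\xi(u_0))$ have the same probability.
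\item[(W3)] For $a\in Q_i$ put $a^*=\xi_i(\xi_{i+1}(a))$, which lies on the side opposite to $a$. The walk on $\xi_{i+1}$ from $a$ and the walk on $\xi_i$ from $a^*$ can be coupled to agree from step $1$ up to and including their next visit to $Q_i$.
\end{itemize}

In particular $x_i^*=w_i$. The walk on $\xi_i$ from $w_i$, coupled to the leg as in (W3), is called the \emph{shadow} of the leg. Given $\F_i$, its start is uniform on $H\setminus e(x_i)$.

\section{Short cycles}\label{sec:cycles}

A leg separates from its shadow only if the shadow meets $e(x_i)$ or returns to its first edge. The first event is rare by (W1). To control the second we count cycles, with weights that make large degrees harmless.

\subsection{The weight of cycles}

\begin{definition}[Cycles and repeats]
A \emph{cycle} of $\xi$ is a cyclic sequence $(h_1,\dots,h_s)$ of half-edges on distinct edges, with $1\le s\le4\ell$ and positive \emph{weight} $\prod_aP_\xi(h_a,h_{a+1})$, where $h_{s+1}=h_1$. Let $\Phi(\xi)$ be the total weight of all cycles, and $\Lambda(\xi)$ that of the cycles of length $1$. Thus $\Lambda(\xi)=\sum_h\chi(h,\xi)$, where $\chi(h,\xi)=1/\deg_H(h)$ if $e(h)$ is a self-loop and $\chi(h,\xi)=0$ otherwise.

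A walk $(u_0,\dots,u_s)$ \emph{repeats} if the edges $e(u_0),\dots,e(u_s)$ are not all distinct. Let $\beta_s(h,\xi)$ be the probability of this event when $u_0=h$, and put $\beta=\beta_{\ell+1}$.
\end{definition}

\begin{lemma}[Repeats come from cycles]\label{lem:repeat}
For every $\xi$, $\sum_h\beta_{4\ell}(h,\xi)\le C\ell^2\Phi(\xi)$.
\end{lemma}

\begin{proof}
Start the walk uniformly, and let the first repeat be $e(u_b)=e(u_a)$ with $a<b$. If $u_b=u_a$, then $(u_a,\dots,u_{b-1})$ is a cycle. If $u_b=\xi(u_a)$, then $(u_{a+1},\dots,u_{b-1})$ is a cycle.

Fix $a$, a cycle of weight $q$, and its first element. In the first case the segment $(u_a,\dots,u_b)$ has probability $q/N$. In the second case it has probability $q/(N\deg_H(u_{a+1}))$ for each choice of $u_b$, and $u_b$ is a sibling of $u_{a+1}$ that determines $u_a$. Sum over all choices.
\end{proof}

Write $\Phi_i=\Phi(\xi_i)$ and $\Lambda_i=\Lambda(\xi_i)$. By (W1), (W3) and Lemma~\ref{lem:repeat}, given $\F_i$ and $k_i$,
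\begin{equation}\label{shadow}
\PP\big(\text{the shadow repeats or meets $e(x_i)$ within $4\ell$ steps}\big)\le m^{-1+o(1)}(1+\Phi_i).
\end{equation}
Consequently, the conditional law of $x_{i+1}$ is uniform up to a total variation error of the same form.

\begin{lemma}[Drift of the cycle weight]\label{lem:drift}
We have $\Phi\le N$, and any rewiring changes $\Phi$ and $\Lambda$ by at most $4$. Moreover,
\begin{align}
\E[\Lambda_{i+1}-\Lambda_i\mid\F_i]&\le(-\Lambda_i+C)/m-2\chi(x_i,\xi_i),\label{driftL}\\
\E[\Phi_{i+1}-\Phi_i\mid\F_i]&\le(-2\Phi_i+\Lambda_i+C\ell)/m,\label{driftP}\\
\E\Phi_i^2&\le\Phi_0^2e^{-2i/m}+C\ell m.\label{second}
\end{align}
Under $\pi$ we have $\E\Lambda\le C$ and $\E\Phi\le C\ell$.
\end{lemma}

\begin{proof}
Let $\rho(h)$ be the weight of the cycles containing $h$. It is at most the probability of returning to $h$, so $\rho(h)\le1$. This gives the first two claims. By (W2), $\rho(h)=\rho(\xi(h))$.

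Drop the index $i$. The cycles that use $e(x)$ have total weight $2\rho(x)$, and all of them are destroyed. Any other cycle of length $s$ is destroyed with probability $s/(m-1)$. A new self-loop requires $z\sim x$ or $w\sim y$, so new self-loops have expected weight $O(1/m)$. This proves \eqref{driftL}.

Cut a new cycle at its visits to $Q$. This gives one or two pieces. Each piece enters a vertex through an element of $Q$ and runs along old edges until it reaches an element of $Q$. By (W1) and (W2), the cycles with a piece joining the two sides have expected total weight $O(\ell/m)$.

In every other new cycle, one piece joins $z$ and $w$ and the other joins $x$ and $y$. These pieces are cycles of the old configuration. Counting both orientations, such new cycles weigh at most $2\rho(x)\rho(z)\le2\rho(x)$, which is offset by the destruction at $e(x)$. This proves \eqref{driftP}.

Since $\Lambda\le\Phi\le N$ and the increments are bounded, \eqref{driftP} gives $\E\Phi_{i+1}^2\le(1-2/m)\E\Phi_i^2+C\ell$, and hence \eqref{second}. The last claim follows by taking expectations in \eqref{driftL} and \eqref{driftP} under $\pi$.
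\end{proof}

\subsection{Cycles near the walk}

Put $\bar\beta_i=\beta(x_i,\xi_i)+\beta(y_i,\xi_i)$.

\begin{lemma}[The walk is rarely near a cycle]\label{lem:near}
For $i\ge\ell+2$,
\[
\E[\bar\beta_i\Phi_i]\le m^{o(1)}\big(1+m^{-1}\Phi_0^2e^{-2i/m}\big).
\]
\end{lemma}

\begin{proof}
Write $p_i$ for a bound of the form $m^{-1+o(1)}(1+\Phi_i)$. Extending the leg by $\ell+1$ steps and using \eqref{shadow}, we get $\E[\beta(x_{i+1},\xi_{i+1})\mid\F_i]\le p_i$. We claim that, for $1\le s\le\ell+1$,
\begin{equation}\label{back}
\E[\beta_s(y_{i+1},\xi_{i+1})\mid\F_i]\le\beta_{s-1}(y_i,\xi_i)+\beta(x_i,\xi_i)+p_i .
\end{equation}

Let $\bar x$ be the endpoint of the shadow. Run three further walks on $\xi_i$, independently given their starting points: $v$ from $\xi_i(\bar x)$ for $s$ steps, and $v',v''$ from $y_i,x_i$ for $s-1$ steps. By (W1) and Lemma~\ref{lem:repeat}, outside an event whose probability is at most the right side of \eqref{back}, the following hold. None of the four walks repeats, the shadow avoids $e(x_i)$, and $v$ shares no edge with $v'$ or $v''$.

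In that case $y_{i+1}=\xi_i(\bar x)\notin Q_i$. By (W3), the walk on $\xi_{i+1}$ from $y_{i+1}$ can be taken to follow $v$ until it meets $z_i$ or $w_i$, and to follow $v'$ or $v''$ afterwards. It then does not repeat. This proves \eqref{back}.

Iterate \eqref{back}, using $\beta_0=0$ and the bounded increments of $\Phi$. With $j=i-\ell-2$ we obtain $\E[\bar\beta_i\mid\F_j]\le m^{-1+o(1)}(1+\Phi_j)$. Since $\Phi_i\le\Phi_j+4(\ell+2)$, the lemma follows from \eqref{second}.
\end{proof}

\subsection{Self-loops}

Let $h$ lie on a self-loop of $\xi_i$. Say that the leg \emph{hits $h$ directly} if it ends at $h$ and does not visit $Q_i$ after its start. Let $v$ be the walk on $\xi_i$ from $\xi_i(h)$, and put $k=k_i$. By (W2) and (W3), given $\F_i$ and $k$, a direct hit has probability
\begin{equation}\label{direct}
\frac1{N-2}\,\PP\Big(v_0,\dots,v_k\notin e(x_i),\ \ e(v_k)\notin\{e(v_0),\dots,e(v_{k-1})\}\Big).
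\end{equation}
The event in \eqref{direct} fails if $v$ stays on the loop for all $k$ steps, which has probability $\deg_H(h)^{-k}$.

\begin{proposition}[Decay of cycles]\label{prop:cycles}
The bound
\[
\E\Phi_i\le m^{o(1)}\big(1+me^{-\gamma i/m}\big)
\]
holds with $\gamma=\kappa$ for every initial state, and with $\gamma=2$ if $\Lambda_0\le2\sqrt m$.
\end{proposition}

\begin{proof}
By \eqref{driftP} it suffices to prove the same bound for $\E\Lambda_i$. If $\Lambda_0\le2\sqrt m$, then \eqref{driftL} gives $\E\Lambda_i\le2\sqrt m\,e^{-i/m}+C$, which is enough. Now consider an arbitrary initial state.

A \emph{lasso} is a path $(u_0,\dots,u_s)$ with $2\le s\le\ell$ that starts on a self-loop and has its first repeat at step $s$. Its weight is $\chi(u_0,\xi)$ times its probability. Let $\Upsilon_i\le N$ be the total weight of the lassos of $\xi_i$. A lasso has at least two edges, so a rewiring destroys it with probability at least $2/m$.

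We next bound the weight of new lassos. Those that start on a new self-loop have expected weight $O(1/m)$. Any other new lasso has a head, which runs up to its first visit $a\in Q_i$, and a tail.

Reverse the head and let it go round the loop once more. This gives a walk on $\xi_i$ from $\xi_i(a)$ up to its first repeat, whose probability equals the weight of the head. Hence the heads ending at $a$ weigh at most $\beta(\xi_i(a),\xi_i)$. By (W3), the tail follows the walk on $\xi_i$ from $a^*$ until it meets $Q_i$. For the lasso to close, this walk must repeat or share an edge with the head. One of $\xi_i(a)$ and $a^*$ lies in $\{z_i,w_i\}$ and the other in $\{x_i,y_i\}$. So, by (W1), shared edges contribute $O(\ell^2/m)$ on average. The remaining contribution is at most
\[
2\bar\beta_i\big(\beta(z_i,\xi_i)+\beta(w_i,\xi_i)\big).
\]
By Lemma~\ref{lem:repeat}, therefore,
\[
\E[\Upsilon_{i+1}\mid\F_i]\le(1-2/m)\Upsilon_i+m^{-1+o(1)}(1+\bar\beta_i\Phi_i).
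\]
Lemma~\ref{lem:near} and $\Phi\le N$ now give $\E\Upsilon_i\le m^{o(1)}(1+me^{-2i/m})$.

The event in \eqref{direct} can fail in only three ways. The walk $v$ stays on the loop, or it meets $e(x_i)$, or it circles the loop fewer than $\ell$ times and then traces a lasso. Multiply \eqref{direct} by $2\chi(h,\xi_i)$ and sum over $h$. Using \eqref{gap} for the first possibility and (W1) for the second, we get
\[
\E[2\chi(x_{i+1},\xi_{i+1})\mid\F_i]\ge\frac{(\kappa-1)\Lambda_i-C\ell-\ell\,\Upsilon_i}{m}.
\]
Insert this in \eqref{driftL} at step $i+1$, and use $|\Lambda_{i+1}-\Lambda_i|\le4$. The result is
\[
\E\Lambda_{i+2}\le(1-\kappa/m)\,\E\Lambda_{i+1}+m^{-1+o(1)}(1+\E\Upsilon_i).
\]
Since $\kappa\le2$, the claim follows.
\end{proof}

\section{Decay of entropy}\label{sec:entropy}

In this section the gaps are fixed numbers in $\{1,\dots,\ell\}$, and $(x_0,\xi_0)$ has an arbitrary law. Let $\HH$ denote Shannon entropy and $\KL$ relative entropy. If $Y$ takes values in a specified finite set $S$, put $\KK(Y)=\log|S|-\HH(Y)$. We study
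\[
K_i=\KK(x_i,\xi_i).
\]
Double stochasticity gives $K_i\ge\KK(x_i,\xi_{i+1})\ge K_{i+1}$.

\subsection{Elementary inequalities}

\begin{itemize}
\item[(E1)] Suppose that the laws of $(Y,W)$ and $(Y',W')$ are within total variation distance $p$, where $p\ge1/m$, and that $Y,Y'$ take values in a set of size $\exp(m^{o(1)})$. Then $|\HH(Y|W)-\HH(Y'|W')|\le m^{o(1)}p$. To see this, couple the two pairs and condition on whether they agree.

\item[(E2)] Suppose that $Y$ lies in a set $S$ determined by $W$, and let $\Psi>0$ be a function on $S$ determined by $W$. Gibbs' inequality says that, for every $s>0$,
\[
\log s-\HH(Y|W)\ge\E\log\Psi(Y)-\E\log\Big(\frac1s\sum_{v\in S}\Psi(v)\Big).
\]

\item[(E3)] If $g=\mathrm d\mu/\mathrm d\mu_0$ and $M\ge e^2$, then $\mu(g>M)\le\KL(\mu\|\mu_0)$. Indeed, $g\log g-g+1$ is non-negative, and is at least $g$ when $g>M$.

\item[(E4)] If $0\le\phi\le\log R$ with $2\le R=m^{o(1)}$, and $\mu_0(\phi)\le m^{-1+o(1)}$, then
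\[
\mu(\phi)\le o(1)\,\KL(\mu\|\mu_0)+m^{-1+o(1)}.
\]
Indeed, $\theta\mu(\phi)\le\KL(\mu\|\mu_0)+\log\mu_0(e^{\theta\phi})$ and $e^{\theta\phi}\le1+\theta R^\theta\phi$. Take $\theta=(\log m/\log R)^{1/2}$.

\item[(E5)] For non-negative $Z_0,A_1,A_2,\dots$,
\[
\log\Big(Z_0+\sum_aA_a\Big)\le Z_0-1+2\sum_a\log(1+A_a).
\]
Indeed, with $A=\sum_aA_a$, the left side is at most $\log(1+A)+\frac{Z_0-1}{1+A}$, and $\frac{Z_0-1}{1+A}\le Z_0-1+\frac A{1+A}$.
\end{itemize}

\subsection{One rewiring}

\begin{lemma}[Rough entropy decay]\label{lem:crude}
Let $T$ be a uniformly chosen set of $s$ edges of $\xi_i\setminus\{e(x_i)\}$, viewed as an element of the set of all collections of $s$ disjoint pairs in $H$. Then
\begin{align}
K_i&\le\KK(x_i)+2m\,(K_i-K_{i+1}),\label{crude1}\\
K_i&\le\KK(T)+2\log N+2(m-s)(K_i-K_{i+1}).\label{crude2}
\end{align}
\end{lemma}

\begin{proof}
Drop the index $i$ and write $\xi'=\xi_{i+1}$. List the edges of $\xi\setminus\{e(x)\}$ in uniformly random order, with independent uniform orientations. Let $T_a$ be the set of the first $a$ edges, and put $\nu_a=N-2a-1$ and
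\[
h_a=\log\big(\nu_a(\nu_a-1)\big)-\HH(\text{oriented edge number }a+1\mid x,T_a).
\]
The chain rule gives
\[
\sum_{a=0}^{m-2}h_a=K_i-\KK(x),\qquad\sum_{a<s}h_a\le\KK(T)+\log N.
\]
It therefore suffices to show that $h_a\le2(K_i-K_{i+1})$ for each $a$.

Realise $(z,w)$ as edge number $a+1$. The triples $(x,\xi,z)$ and $(x,\xi',w)$ determine each other, so
\[
K_i-K_{i+1}\ge\log(N-2)-\HH(w\mid x,\xi').
\]
Given $(x,\xi')$, the set $T_a$ has at most $\binom{m-1}a$ possible values. Given also $w$, it is uniform on $\binom{m-2}a$ values. Conditioning on $T_a$ thus lowers the entropy of $w$ by at most $\log\frac{N-2}{\nu_a-1}$. Hence
\[
K_i-K_{i+1}\ge J:=\log(\nu_a-1)-\HH(w\mid x,z,T_a).
\]
Given $(x,T_a)$, the pair $(z,w)$ has a symmetric law $p(\cdot,\cdot)$ on pairs of distinct elements of a set of size $\nu_a$. Let $p(\cdot)$ be its marginal. Then
\[
2J-h_a=\E\log\frac{p(z,w)}{p(z)p(w)}+\log\Big(1-\frac1{\nu_a}\Big)\ge0,
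\]
by Jensen's inequality and $\sum_{u\ne v}p(u)p(v)\le1-1/\nu_a$.
\end{proof}

\subsection{A block of rewirings}

\begin{proposition}[Sharp entropy decay]\label{prop:sharp}
Fix $\eps>0$ and an integer $L\ge2$. If the law of $(x_i,\xi_i)$ has density at most $\exp(m^{1-\eps})$ with respect to $\pi$, then
\[
K_i-K_{i+L}\ge\frac{2L-3}m\,K_{i+L}-m^{-1+o(1)}(1+\E\Phi_i).
\]
The $o(1)$ is uniform in the law and in the gaps.
\end{proposition}

The proof occupies the rest of the section. The entropy gained in a rewiring equals the information available for undoing it. We show that this is at least the information carried by the two destroyed edges. We then show that the two ends of a leg together carry twice the average information per edge.

\paragraph{Set-up.}
Take $i=1$ and put $\Delta=K_1-K_{L+1}$. Call a quantity \emph{negligible} if its absolute value is at most $m^{-1+o(1)}(1+\E\Phi_1)$. Write $A\preceq B$ if $A-B$ is at most $o(1)\Delta$ plus a negligible quantity.

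Given $(x_1,\xi_1)$, let $\omega_1,\dots,\omega_L$ be independent walks on $\xi_1$ with uniform starting points, where $\omega_j$ has $k_j$ steps. Let $G$ be the event that $e(x_1)$ and all the edges at the positions of these walks are distinct. By (W1) and Lemma~\ref{lem:repeat}, $\PP(G^c)$ is negligible. We may assume that $\PP(G)\ge\frac12$, since otherwise the proposition follows from $K_{L+1}\le N\log N$.

Couple the chain to these walks so that, on $G$, the walk $\omega_j$ is the shadow of leg $j$. On $G$ its two end edges are $z_jw_j$ and $x_{j+1}y_{j+1}$.

Unless stated otherwise, we work with the law conditioned on $G$; the quantities $K_j$ and $\Delta$ keep their original meaning. Replacing one law by another at negligible total variation distance has a negligible effect on conditional entropies of boundedly many half-edges, by (E1). The same holds for expectations of functions bounded by $O(\log m)$. We use this to pass between the conditioned law, the true law and the law of the independent walks.

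Let $\Gamma_j$ record $x_j$ and the oriented edges crossed by the walk on its way from $x_1$ to $x_j$. On $G$ these edges survive all $L$ rewirings. So do the new edges $y_aw_a$, which we call \emph{hidden}.

\begin{lemma}[Undoing the rewirings]\label{lem:undo}
For $j\le L$,
\begin{equation}\label{undo}
j\log N-\HH(y_1,\dots,y_j\mid\Gamma_j,\xi_{j+1})\preceq\Delta .
\end{equation}
Moreover, the numbers $\lambda_j=\log N-\HH(y_j\mid\Gamma_j,\xi_{j+1})\ge0$ satisfy $\sum_{j=1}^L\lambda_j\preceq\Delta$.
\end{lemma}

\begin{proof}
We use the true law. Let $q$ be the product of the transition probabilities of the steps in $\Gamma_j$. The trajectory up to and including rewiring $j$ has entropy
\[
\HH(x_1,\xi_1)+j\log(N-2)+\E\log(1/q).
\]
It is determined by $(x_j,\xi_{j+1})$, $\Gamma_j$ and $y_1,\dots,y_j$, because the rewirings can be undone one at a time.

On $G$, the path $\Gamma_j$ lies in $\xi_{j+1}$ and ends at $x_j$. The weights $q$ of all such paths sum to $1$, by double stochasticity. Off $G$, the path can be described with $m^{o(1)}$ bits. Hence $\HH(\Gamma_j\mid x_j,\xi_{j+1})\preceq\E\log(1/q)$. Since $\HH(x_j,\xi_{j+1})-\HH(x_1,\xi_1)\le\Delta$, we get \eqref{undo}.

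For the last claim take $j=L$ and apply the chain rule in the order $y_L,\dots,y_1$. The variables $\Gamma_L,\xi_{L+1},y_L,\dots,y_{j+1}$ determine $(\Gamma_j,\xi_{j+1})$.
\end{proof}

\paragraph{Pools.}
Put $r=\lfloor m/(\ell\log m)\rfloor$, so that $r=m^{1-o(1)}$ and $\ell r/m\to0$. We reveal all of a configuration except a random \emph{pool} of about $r$ edges. There is one pool before rewiring $j$ and one after it.
\begin{itemize}
\item $\widehat D_j$ is a uniformly chosen set of $r+1$ edges of $\xi_j$ that contains $x_jy_j$ and all $y_aw_a$ with $a<j$, and contains no edge of $\Gamma_j$.
\item $D_j$ is a uniformly chosen set of $r$ edges of $\xi_{j+1}$ that contains all $y_aw_a$ with $a\le j$, and contains neither $x_jz_j$ nor any edge of $\Gamma_j$.
\end{itemize}
The members of a pool that are not prescribed are called \emph{free}. Put
\[
R_j=(\Gamma_j,\xi_j\setminus\widehat D_j),\qquad S_j=(\Gamma_j,\xi_{j+1}\setminus D_j),
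\]
and
\begin{align*}
a_j&=\log(2r)-\HH(y_j\mid R_j),\\
b_j&=\log(2r)-\HH(w_j\mid S_j),\\
c_j&=\log(2r)-\HH(y_j\mid\Gamma_j,\xi_{j+1},D_j).
\end{align*}
Then $a_j\ge-1/r$. Also $0\le b_j\le c_j$, because $y_j$ and $w_j$ determine each other given $\xi_{j+1}$.

\begin{lemma}[A pool gives little away]\label{lem:hint}
For $j\le L$, $c_j\preceq\lambda_j$.
\end{lemma}

\begin{proof}
Put $W=(\Gamma_j,\xi_{j+1})$, and let $m_0\le m$ be the number of edges that are allowed in $D_j$. Let $\PP_0$ be the uniform law on the $r$-sets of allowed edges that contain $y_jw_j$. Let $Z$ be the density with respect to $\PP_0$ of the law of $D_j$ given $(W,y_j)$. Then
\[
\HH(D_j\mid W)\le\log\binom{m_0}r,\qquad
\HH(D_j\mid W,y_j)=\log\binom{m_0-1}{r-1}-\E\log Z(D_j).
\]
The difference of these entropies is the mutual information of $y_j$ and $D_j$ given $W$. Hence $c_j\le\lambda_j+\E\log Z(D_j)$.

Condition on $(W,y_j)$. Let $u=\{y_aw_a:a<j\}$, and let $p$ be its conditional law. Then
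\[
\E[Z(D_j)\mid u]=\sum_{u'}p(u')\,\frac{\PP(u'\subset D_j\mid u)}{\PP_0(u'\subset D_j)} .
\]
The ratio is at most $1$ if $u'\cap u=\emptyset$, and is always at most $(2m/r)^L$. Let $\bar p(h)$ be the conditional probability that $h$ lies on an edge of $u$. Jensen's inequality gives $\E\log Z(D_j)\le\E\phi$, where
\[
\phi=\log\Big(1+(2m/r)^L\sum_{a<j}\bar p(y_a)\Big).
\]
If $y_1,\dots,y_{j-1}$ were independent and uniform on $H$, then $\phi$ would have mean at most $m^{-1+o(1)}$, since $\sum_h\bar p(h)\le2L$. By \eqref{undo}, the average relative entropy of their conditional law with respect to this reference law is $\preceq\Delta$. So (E4) gives $\E\phi\preceq0$.
\end{proof}

The next lemma is the only place where the bound on the density is used.

\begin{lemma}[Both destroyed edges count]\label{lem:split}
For $j\le L$, $a_j\preceq\Delta$, $b_j\preceq\Delta$ and $a_j+b_j\preceq c_j$.
\end{lemma}

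\begin{proof}
Drop the index $j$. Let $V$ be the set of the $2r+2$ half-edges of $\widehat D$, and let $\zeta$ be their pairing. Up to a negligible total variation error, we may choose $\widehat D$ first, then choose $z$ uniformly from $V\setminus\{x,y\}$, and let $D$ be the rewired pool with $xz$ removed. We use this construction. In it $S$ is equivalent to $(R,z)$, and $a\le c$. Thus $a\preceq\Delta$ and $b\preceq\Delta$, by Lemmas~\ref{lem:undo} and~\ref{lem:hint}.

For distinct $u,v\in V$ put
\[
g(u,v)=(2r+1)\,\PP(\zeta(u)=v\mid R),\qquad g^+=g+1/N .
\]
The matrix $g$ is symmetric with row sums $2r+1$, and $|\log g^+|=O(\log m)$. We have $a\le\E\log g^+(x,y)$. Given $(R,\zeta)$, the half-edge $z$ is within total variation distance $1/r$ of being uniform on $V$. Hence $b\preceq\E\log g^+(z,w)$.

Apply (E2) to $c$ with $\Psi(v)=g^+(x,v)\,g^+(z,\xi_{j+1}(v))$ for $v\in V\setminus\{x,z\}$. This gives
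\[
a+b\preceq c+\E\log(Z_0+A_1+A_2),
\]
where
\[
Z_0=\frac1{2r}\sum_{v\notin\{x,y,z,w\}}g^+(x,v)\,g^+(z,\zeta(v)),
\]
\[
A_1=\frac{g^+(x,y)\,g^+(z,w)}{2r},\qquad A_2=\frac{g^+(x,w)\,g^+(z,y)}{2r}.
\]
Average first over $z$ and then over $v$. The column and row sums of $g$ give $\E Z_0\le(1+1/r)^2$. By (E5), it remains to show that $\E\log(1+A_1)\preceq0$ and $\E\log(1+A_2)\preceq0$.

Put $M=(\log m)^4$, and call a pair $uv$ \emph{heavy} if $g(u,v)>M$. By (E3),
\begin{equation}\label{heavy}
\PP(xy\text{ is heavy})\preceq\Delta .
\end{equation}

\emph{The term $A_2$.} If $xw$ is not heavy, then $A_2\le(M+1)g^+(z,y)/(2r)$, and this bound has mean $O(M/r)$. Since $w$ is uniform on $V\setminus\{x,y\}$,
\[
\PP(xw\text{ is heavy}\mid R)\le\frac{|\{v:g(x,v)>M\}|}{2r}\le\frac2M\,\PP(xy\text{ is heavy}\mid R).
\]
Since $\log(1+A_2)=O(\log m)$, \eqref{heavy} gives $\E\log(1+A_2)\preceq0$.

\emph{The term $A_1$.} We have
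\begin{multline*}
\log(1+A_1)\le\log\Big(1+\frac{(M+1)g^+(x,y)}{2r}\Big)+\log\Big(1+\frac{(M+1)g^+(z,w)}{2r}\Big)\\
+C\log m\cdot\mathbf 1\{xy\text{ and }zw\text{ are heavy}\}.
\end{multline*}
The first two terms are at most $\log(CM)$. They would have mean $O(M/r)$ if $y$, respectively $w$, were uniform. By (E4) and the bounds on $a$ and $b$, their expectations are $\preceq0$.

Put $s=\lceil r/(\log m)^2\rceil$, and let $\mathcal B$ be the event that $\zeta$ has at least $s$ heavy edges. Since $zw$ is a uniformly chosen edge of $\zeta\setminus\{xy\}$,
\[
\PP(xy\text{ and }zw\text{ are heavy})\le(s/r)\,\PP(xy\text{ is heavy})+\PP(\mathcal B).
\]
By \eqref{heavy}, it now suffices to show that $\PP(\mathcal B)\le m^{-2}$.

For each value of $R$ there are at most $3r^2/M$ heavy pairs. A uniform pairing of $V$ contains $s$ of them with probability at most
\[
\frac{(3r^2/M)^s}{s!}\,r^{-s}\le e^{-s}.
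\]
Now fix a value of $\Gamma_j$. The probability of any value of $(\xi_j,\widehat D_j)$, jointly with this value of $\Gamma_j$, is at most $\exp(m^{1-\eps}+m^{o(1)})$ times its probability under a reference law. In the reference law the configuration is uniform and the pool is a uniform set of $r+1$ of its edges, so the pool is uniformly paired given its complement. There are $\exp(m^{o(1)})$ values of $\Gamma_j$. Hence
\[
\PP(\mathcal B)\le\exp\big(m^{1-\eps}+m^{o(1)}-s\big)\le m^{-2},
\]
because $s=m^{1-o(1)}$.
\end{proof}

We now group the destroyed edges differently. The random edge of rewiring $j$ is paired with the edge that the walk finds for rewiring $j+1$. For $j<L$ put
\[
B_j=2\log(2r)-\HH(w_j,y_{j+1}\mid R_{j+1}).
\]

\begin{lemma}[The two ends of a leg]\label{lem:leg}
For $j<L$, $B_j\preceq b_j+a_{j+1}$. In particular, $B_j\preceq2\Delta$.
\end{lemma}

\begin{proof}
By the chain rule, $B_j=a_{j+1}+b'$ with $b'=\log(2r)-\HH(w_j\mid R_{j+1},y_{j+1})$.

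Sample $D_j$, and then run leg $j$ on $\xi_{j+1}$ without conditioning. This changes the joint law negligibly. Let $\mathcal A$ be the event that all positions of the leg, including $x_{j+1}$, lie outside $D_j$. Let $J$ record the leg and $y_{j+1}$ on $\mathcal A$, and let $J$ be a fixed symbol on $\mathcal A^c$. The variable $J$ can be generated from $S_j$ and fresh randomness, so $\HH(w_j\mid S_j)=\HH(w_j\mid S_j,J)$. Given $S_j$, the half-edge $w_j$ has at most $2r$ possible values. Therefore
\[
b_j\ge\PP(\mathcal A)\big[\log(2r)-\HH(w_j\mid S_j,J,\mathcal A)\big],
\]
where the last entropy is computed under the law conditioned on $\mathcal A$.

On $G$, the probability of $\mathcal A$ given the whole trajectory is a constant, equal to $1-O(\ell r/m)=1-o(1)$. Conditioning on $\mathcal A$ therefore leaves the law of the trajectory unchanged, and gives $D_j\cup\{x_{j+1}y_{j+1}\}$ the law of $\widehat D_{j+1}$. Under this identification, $(S_j,J)$ and $(R_{j+1},y_{j+1})$ determine each other. So the bracket equals $b'$ up to a negligible error. Since $b_j\preceq\Delta$, we conclude that $b'\preceq b_j$.
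\end{proof}

\begin{lemma}[A Shearer-type bound]\label{lem:shearer}
For $j<L$, $\frac2mK_{L+1}\preceq B_j$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_j$ and $R=R_{j+1}$. Let $F\subset\xi$ consist of $x_jy_j$, the edges of $\Gamma_j$ and the earlier hidden edges. Its size is deterministic and is $m^{o(1)}$.

\emph{1. Scores.} For a set $T$ of disjoint pairs, let $\nu(T)$ be the probability that $T\subset\xi$ under the true law. Let $f(T)$ be the ratio of $\nu(T)$ to the same probability for a uniform configuration. If $\nu(T)>0$, and $u,v$ are distinct half-edges not covered by $T$, put
\[
g_T(u,v)=(N-2|T|-1)\,\frac{\nu(T\cup\{uv\})}{\nu(T)},\qquad g_T^+=g_T+1/N .
\]
The matrix $g_T$ is symmetric with row sums $N-2|T|-1$.

Order $\xi\setminus F$ uniformly at random, independently of leg $j$. From now on $T$ is the set of the first $m-2r$ edges, and $T(e)$ is the set of predecessors of $e$. Put
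\[
Y(e)=\mathbf 1\{e\in T\}\log g^+_{T(e)}(e).
\]
The product of the numbers $g_{T(e)}(e)$ over $e\in T$ telescopes to $f(T)$. Hence $\sum_eY(e)\ge\log f(T)$.

\emph{2. The mean score.} In this step only, use the true law. If $F$ is not defined, replace it by any set of the same size that contains $e(x_j)$. The law of $T$ has density at most $m^{|F|}f$ with respect to the uniform law on collections of $m-2r$ disjoint pairs. Thus $\E\log f(T)\ge\KK(T)-|F|\log m$.

By extending the ordering, we can couple $T$ with the set in Lemma~\ref{lem:crude} so that the two differ in at most $2|F|$ edges. Their entropies then differ by at most $m^{o(1)}$. So \eqref{crude2} gives
\[
\E\log f(T)\ge K_j-4r\Delta-m^{o(1)} .
\]
Since $r=o(m)$, a uniformly chosen edge $e$ of $\xi\setminus F$ satisfies $K_{L+1}/m\preceq\E Y(e)$.

Each of the oriented edges $(z_j,w_j)$ and $(x_{j+1},y_{j+1})$ is an end of the stationary walk $\omega_j$. Up to a negligible total variation error, each is therefore uniform in $\xi\setminus F$, given $\F_j$ and the ordering. Since $|Y|=O(\log m)$, we obtain
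\begin{equation}\label{mean}
\frac2mK_{L+1}\preceq\E Y(z_jw_j)+\E Y(x_{j+1}y_{j+1}).
\end{equation}

\emph{3. Using the scores in \emph{(E2)}.} Choose the free edges of $\widehat D_{j+1}$ uniformly among the edges of $\xi\setminus F$ that lie neither in $T$ nor on $\omega_j$. By symmetry, $\widehat D_{j+1}$ has the correct law. Let $O$ be the ordered list $T$, in which the two end edges of $\omega_j$, if they occur, are replaced by two distinct fixed symbols.

Given the trajectory and $\widehat D_{j+1}$, the possible entries of $O$ are these two symbols and revealed edges that can be read off from $R$. The probability of a list depends only on how many of its entries come from $\omega_j$. So the conditional law of $O$ depends only on $R$, and we may condition on $(R,O)$ in the definition of $B_j$.

Rename the pairs $(z_j,w_j)$ and $(x_{j+1},y_{j+1})$ as $(s_1,s_1')$ and $(s_2,s_2')$, in their order of appearance in $O$. Pairs that do not appear come last, in a fixed order. Put $e_a=s_as_a'$. Then
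\[
B_j=\big[\log(2r)-\HH(s_1'\mid R,O)\big]+\big[\log(2r)-\HH(s_2'\mid R,O,s_1')\big].
\]
The conditioning in the $a$-th bracket determines $s_a$, and determines $T(e_a)$ if $e_a\in T$. Let $V_1$ be the set of the $2r+1$ half-edges of $\widehat D_{j+1}$ other than $x_{j+1}$, and let $V_2=V_1\setminus\{s_1'\}$. Apply (E2) on $V_a$, with $\Psi=g^+_{T(e_a)}(s_a,\cdot)$ if $e_a\in T$ and $\Psi=1$ otherwise. We get
\begin{equation}\label{decode}
B_j\ge\sum_{a=1}^2\E\big[Y(e_a)-\mathbf 1\{e_a\in T\}\log Z_a\big]-\frac1r,
\qquad Z_a=\frac1{2r}\sum_{v\in V_a}g^+_{T(e_a)}(s_a,v).
\end{equation}

\emph{4. The normalisation.} We work on the event $e_a\in T$. We use (E5), with $Z_0$ the part of $Z_a$ that comes from free edges. There are at most $2L+1$ other terms. Thus $v$ is of one of three kinds.

(i) \emph{$v$ lies on a free edge.} Condition on the trajectory and on the set of predecessors of the end edge in question. By symmetry, the free edges are uniformly chosen among the edges of $\xi\setminus F$ outside $T(e_a)$ and $\omega_j$. Since $m-|T(e_a)|\ge2r$, each of these is chosen with probability at most
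\[
\big(1+m^{-1+o(1)}\big)\frac{r}{m-|T(e_a)|}.
\]
The row sums of $g_{T(e_a)}$ then show that $Z_0$ has conditional mean at most $1+m^{-1+o(1)}$. The other end edge, if it is not in $T(e_a)$, comes later, so the conditioning also determines $a$.

(ii) \emph{$v$ is $y_j$ or lies on an earlier hidden edge.} Then $v$ is determined by $\F_j$. As in step 2, replace the end edge in question by a uniform oriented edge $e=(s,s')$ of $\xi\setminus F$. Given $\F_j$ and $T(e)$, the half-edge $s$ is uniform on at least half of the uncovered half-edges. The column sums of $g_{T(e)}$ show that $g^+_{T(e)}(s,v)$ has conditional mean at most $3$. Hence $\log(1+g^+_{T(e_a)}(s_a,v)/(2r))$ has negligible mean.

(iii) \emph{$v$ is $s_1'$ or $s_2'$.} Given the conditioning in the $a$-th bracket, consider the function
\[
\phi(v)=\log\big(1+g^+_{T(e_a)}(s_a,v)/(2r)\big).
\]
It is at most $\log(1+N/r)$, and its average over $V_a$ is $O(N/r^2)=m^{-1+o(1)}$. The average relative entropy of the conditional law of $v$, with respect to the uniform law on $V_a$, is at most $B_j+O(1/r)$. By (E4) and Lemma~\ref{lem:leg}, the contribution of $\phi$ is $\preceq0$.

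Therefore $\E[\mathbf 1\{e_a\in T\}\log Z_a]\preceq0$. Combining \eqref{mean} and \eqref{decode} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Lemmas~\ref{lem:undo}--\ref{lem:shearer} give
\[
\frac{2(L-1)}mK_{L+1}\preceq\sum_{j<L}B_j\preceq\sum_{j<L}(b_j+a_{j+1})\preceq\sum_{j\le L}c_j\preceq\sum_{j\le L}\lambda_j\preceq\Delta .
\]
Divide by $1+o(1)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Upper bounds}

Take $\gamma=2$ if $\Lambda(\xi)\le2\sqrt m$, and $\gamma=\kappa$ otherwise. The first case includes every $\xi$ with at most $\sqrt m$ self-loops. By Lemma~\ref{lem:drift} and Markov's inequality, it also has $\pi$-probability $1-o(1)$. It therefore suffices to show that the chain has mixed by time $(1+O(\eps))m\log m/(\gamma\alpha)$, for every small $\eps>0$.

Fix an integer $L\ge4/\eps$ and put
\[
i_0=\lceil6\eps m\log m\rceil,\qquad
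i_1=i_0+L\Big\lceil\frac{m\log m}{\gamma L}\Big\rceil,\qquad
i_2=i_1+\lceil4\eps m\log m\rceil .
\]
Condition on all rewiring times, and write $\E_\tau$ for the conditional expectation. By \eqref{crude1},
\begin{equation}\label{rec}
K_{i+1}\le\Big(1-\frac1{2m}\Big)K_i+\frac{\KK(x_i)}{2m}.
\end{equation}

\emph{Burn-in.} Since $K_0\le N\log N$ and $\KK(x_i)\le\log N$, \eqref{rec} gives $K_{i_0}\le m^{1-2\eps}$ for large $m$. The positive part of the log-density of $(x_{i_0},\xi_{i_0})$ has mean at most $K_{i_0}+1$. So the log-density is at most $\frac12m^{1-\eps}$ with probability $1-o(1)$. Condition on this event, and from now on let $K_i$ refer to the conditioned chain. This changes the law by $o(1)$ in total variation, and at most doubles the mean of each $\Phi_i$. The density is now at most $\exp(m^{1-\eps})$ at step $i_0$, and double stochasticity preserves this bound at all later steps.

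\emph{Main phase.} Iterating Proposition~\ref{prop:sharp} gives
\[
K_{i_1}\le m^{1-\eps}e^{-(2-\eps)(i_1-i_0)/m}
+m^{-1+o(1)}\sum_{i=i_0}^{i_1}e^{-(2-\eps)(i_1-i)/m}\big(1+\E_\tau\Phi_i\big).
\]
Average over the rewiring times and use Proposition~\ref{prop:cycles}. Since $1\le\gamma\le2$, the average of $K_{i_1}$ is at most $m^{\eps+o(1)}$.

\emph{Final phase.} By \eqref{shadow} and (E1),
\[
\KK(x_i)\le m^{-1+o(1)}(1+\E_\tau\Phi_{i-1}),\qquad i>i_0 .
\]
For $i\ge i_1$ the average of this bound is $m^{-1+o(1)}$, by Proposition~\ref{prop:cycles}. Hence \eqref{rec} shows that the average of $K_{i_2}$ is at most $m^{-\eps+o(1)}$.

By Pinsker's inequality, the average total variation distance at step $i_2$ tends to $0$. Given the rewiring times, this distance cannot increase afterwards. Finally, $\tau_{i_2}\le(1+\eps)i_2/\alpha$ with probability $1-o(1)$. This proves the upper bounds in Theorems~\ref{thm:typ} and~\ref{thm:worst}. \qed

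\subsection{Lower bounds}

A uniform configuration shares on average $m/(N-1)\le1$ edges with $\xi$. It therefore suffices to show that, with probability $1-o(1)$, at least $m^\eps$ edges of $\xi$ survive
\[
I=\big\lfloor(1-3\eps)\,m\log m/\gamma\big\rfloor
\]
rewirings. Here $\eps>0$ is small, $\gamma=2$ for a typical start and $\gamma=\kappa$ for the worst start. Indeed, with probability $1-o(1)$ there are at most $I$ rewirings up to time $(1-\eps)I/\alpha$.

Given $U\subset\xi$, let $U_i$ be the set of edges of $U$ that differ from all of $x_0y_0,z_0w_0,\dots,z_{i-1}w_{i-1},x_iy_i$. Put $u_i=|U_i|$ and $\underline u_i=|U|\,m^{-\eps/2}e^{-\gamma i/m}$.

\begin{lemma}[Survival of initial edges]\label{lem:survive}
Suppose that $|U|\ge m^{1-\eps}$, and that
\[
\E[u_i-u_{i+1}\mid\F_i]\le\frac{\gamma u_i}{m-1}+p_i
\]
for non-negative $\F_i$-measurable variables $p_i$. Then $\underline u_I\ge m^\eps$, and for large $m$,
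\[
\PP(u_I\le\underline u_I)\le2m^{-\eps/2}+C\sum_{i<I}\frac{\E p_i+1/m}{\underline u_i}.
\]
\end{lemma}

\begin{proof}
The first claim is immediate. Stop the process $W_i=\underline u_i/u_i$ when it first reaches or exceeds $1$. Before that time, $u_i-u_{i+1}\le2$ and $m^\eps\le u_i\le m$ give
\[
\E\Big[\frac1{u_{i+1}}\,\Big|\,\F_i\Big]\le\frac1{u_i}\Big(1+\frac\gamma m\Big)+\frac{C(p_i+1/m)}{u_i^2}.
\]
Hence $\E[W_{i+1}\mid\F_i]\le W_i+C(p_i+1/m)/\underline u_i$. Apply Markov's inequality to the stopped process.
\end{proof}

\emph{Typical start.} Draw $(x,\xi)$ from $\pi$, and take $U=\xi$ and $\gamma=2$. Given $\F_i$, each of $z_i$ and the endpoint of the shadow lies on $U_i$ with probability at most $u_i/(m-1)$. By \eqref{shadow}, the hypothesis of Lemma~\ref{lem:survive} holds with $p_i=m^{-1+o(1)}(1+\Phi_i)$. Stationarity and Lemma~\ref{lem:drift} give $\E p_i\le m^{-1+o(1)}$, so the bound in the lemma tends to $0$. Markov's inequality turns this averaged statement into convergence in probability over $(x,\xi)$. This completes the proof of Theorem~\ref{thm:typ}. It also gives the lower bound in Theorem~\ref{thm:worst} when $\kappa\to2$.

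\emph{Worst start.} Suppose that $n_d=m^{1-o(1)}$. Then $d\le N/n_d=m^{o(1)}$. Start from a configuration with $\Phi\le C\ell$, which exists by Lemma~\ref{lem:drift}. Place a self-loop at each of $\lceil m^{1-\eps}\rceil$ vertices of degree $d$, using at most one rewiring per vertex. Let $\xi$ be the result, let $U$ be the set of these loops, and take $\gamma=\kappa$. By Lemma~\ref{lem:drift}, $\Phi_0\le Cm^{1-\eps}$.

Given $\F_i$, the half-edge $z_i$ lies on $U_i$ with probability $u_i/(m-1)$. By \eqref{direct} and \eqref{gap}, the leg hits $U_i$ directly with probability at most $(\kappa-1)u_i/(m-1)+O(m^{-3})$.

Suppose instead that the leg visits $Q_i$ after its start and ends on a surviving loop of $U_i$. The first such visit lies in $\{x_i,y_i\}$ with probability $O(\ell/m)$, by (W1). Given $z_i$, it lies in $\{z_i,w_i\}$ with probability at most $\beta(w_i,\xi_i)$. In that case, by (W3), the leg continues as a fresh walk on $\xi_i$ from $x_i$ or $y_i$. This walk must do one of three things.
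\begin{itemize}
\item It meets $e(z_i)$. Averaged over $z_i$, this has probability $O(\ell/m)$.
\item It returns to $e(x_i)$. This has probability at most $\bar\beta_i$.
\item It reaches a loop of $U_i$. This has probability at most $(d-1)\bar\beta_i$, because the next step repeats the loop with probability $1/(d-1)$.
\end{itemize}
By Lemma~\ref{lem:repeat}, the hypothesis of Lemma~\ref{lem:survive} therefore holds with
\[
p_i=m^{-1+o(1)}(1+\bar\beta_i\Phi_i).
\]
For $i<\ell+2$ we have $p_i\le m^{o(1)}$. For larger $i$, Lemma~\ref{lem:near} gives
\[
\E p_i\le m^{-1+o(1)}\big(1+m^{1-2\eps}e^{-2i/m}\big).
\]
Since $\kappa\le2$, the sum in Lemma~\ref{lem:survive} is at most $m^{-\eps/2+o(1)}$. This completes the proof of Theorem~\ref{thm:worst}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AGHH1} L. Avena, H. G\"ulda\c{s}, R. van der Hofstad, F. den Hollander. Mixing times of random walks on dynamic configuration models. \emph{Ann. Appl. Probab.} 28, 2018.
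\bibitem{AGHH2} L. Avena, H. G\"ulda\c{s}, R. van der Hofstad, F. den Hollander. Random walks on dynamic configuration models: a trichotomy. \emph{Stochastic Process. Appl.} 129, 2019.
\bibitem{AGHHN} L. Avena, H. G\"ulda\c{s}, R. van der Hofstad, F. den Hollander, O. Nagy. Linking the mixing times of random walks on static and dynamic random graphs. \emph{Stochastic Process. Appl.} 153, 2022. arXiv:2012.11012.
\bibitem{BS} N. Berestycki, B. \c{S}eng\"ul. Cutoff for conjugacy-invariant random walks on the permutation group. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{BC} A. Bristiel, P. Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
\bibitem{CQ} P. Caputo, M. Quattropani. Mixing time trichotomy in regenerating dynamic digraphs. \emph{Stochastic Process. Appl.} 137, 2021.
\bibitem{CGFS} F. Chung, R. Graham, P. Frankl, J. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.
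\bibitem{DH} P. Diaconis, S. Holmes. Random walks on trees and matchings. \emph{Electron. J. Probab.} 7, 2002.
\bibitem{DS} P. Diaconis, M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.
\bibitem{GGM} A. Galanis, L. A. Goldberg, X. Mifsud. Logarithmic mixing of random walks on dynamical random cluster models. arXiv:2605.06511.
\bibitem{GQ} F. Gao, J. Quastel. Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. \emph{Ann. Appl. Probab.} 13, 2003.
\bibitem{Go} S. Goel. Modified logarithmic Sobolev inequalities for some models of random walk. \emph{Stochastic Process. Appl.} 114, 2004.
\bibitem{G} H. G\"ulda\c{s}. PhD thesis, Leiden University, 2019.
\bibitem{KLS} R. Kaiser, L. Levine, E. Sava-Huss. Locally Markov walks on finite graphs. arXiv:2412.13766.
\bibitem{LY} T.-Y. Lee, H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.
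\bibitem{M} B. Morris. Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain. \emph{Ann. Probab.} 37, 2009.
\bibitem{MPS} E. Mossel, Y. Peres, A. Sinclair. Shuffling by semi-random transpositions. \emph{Proc. 45th FOCS}, 2004.
\bibitem{O} S. Olesker-Taylor. Cutoff for rewiring dynamics on perfect matchings. arXiv:2108.11890.
\bibitem{OS} S. Olesker-Taylor, P. Sousi. Cutoff for random walk on dynamical Erd\H{o}s--R\'enyi graph. arXiv:1807.04719.
\bibitem{PSS} Y. Peres, A. Stauffer, J. Steif. Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{SZ} L. Saloff-Coste, J. Z\'u\~niga. Convergence of some time inhomogeneous Markov chains via spectral techniques. \emph{Stochastic Process. Appl.} 117, 2007.
\end{thebibliography}

\end{document}
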